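\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}

\newcommand\size[1]{\left|{#1}\right|}
\newcommand\Set[1]{\left\{{#1}\right\}}
\newcommand\sub{\subseteq}

\title{\textbf{Large critical graphs\\without large critical subgraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In 1973, Ne\v{s}et\v{r}il and R\"odl asked whether every large
  $k$-critical graph contains a large $(k-1)$-critical subgraph. (A
  graph is $k$-critical if it is $k$-chromatic and all its proper
  subgraphs are $(k-1)$-colourable.) The answer is known to be
  affirmative for $k=4$.

  We show that it is negative for every $k\geq5$, by constructing
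  infinitely many $k$-critical graphs whose $(k-1)$-critical subgraphs
  all have fewer than $(k-1)^4$ vertices. In the same graphs, the
  $j$-critical subgraphs have bounded order whenever $5\leq j<k$. More
  generally, the values of $j$ in this range for which a family of
  $k$-critical graphs has large $j$-critical subgraphs can be
  prescribed arbitrarily, even if the girth is required to be large.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A colour-critical graph is a minimal obstruction to colouring with a
given number of colours. It contains many obstructions to colouring
with one colour fewer, and one might expect that if the graph is
large, then some of these are large too. This paper shows that they
need not be.

Our graphs are finite and simple, and subgraphs need not be induced.
Undefined terms can be found in~\cite{BM}. We write
$[p]=\Set{1,\dots,p}$, and a \emph{$p$-colouring} is a proper vertex
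colouring with colours from $[p]$. A graph is \emph{$k$-critical} if
its chromatic number is $k$ and each of its proper subgraphs is
$(k-1)$-colourable. (Such graphs are also called edge-critical.) Thus
every graph with no $p$-colouring has a $(p+1)$-critical subgraph. For
$j\leq\chi(G)$, let $\lambda_j(G)$ be the largest order of a
$j$-critical subgraph of $G$.

The following question was raised by Ne\v{s}et\v{r}il and R\"odl in
1973; see Jensen and Toft~\cite[Problem~5.6]{JT}.

\begin{problem}\label{prob:main}
  Let $k\geq4$. Is there, for every $n$, an integer $N$ such that each
  $k$-critical graph with at least $N$ vertices has a $(k-1)$-critical
  subgraph with at least $n$ vertices?
\end{problem}

The $3$-critical graphs are the odd cycles. Large $k$-critical graphs
have long cycles, a result that goes back to Kelly and
Kelly~\cite{KK}; Shapira and Thomas~\cite{ST} obtained a logarithmic
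lower bound, which is the right order of magnitude. A $2$-connected
non-bipartite graph with a long cycle also has a long odd cycle
(see~\cite{Voss}). Hence, for fixed $k$, the value of $\lambda_3$
tends to infinity with the order of a $k$-critical graph, and the
answer for $k=4$ is affirmative.

We know of no earlier answer for any $k\geq5$. Toft~\cite{Toft-sub}
proved that for any two edges of a $k$-critical graph, some
$(k-1)$-critical subgraph contains the first and avoids the second.
Stiebitz~\cite{Sti} proved that a non-complete $k$-critical graph
($k\geq4$) has a non-complete $(k-1)$-critical subgraph. The
\emph{number} of $(k-1)$-critical subgraphs is known to grow with the
order of the graph~\cite{AZ,MY,Sti}. The variant of
Problem~\ref{prob:main} for vertex-critical graphs and induced
subgraphs fails for $k=5$: among graphs with no induced five-vertex
path, finitely many are $4$-vertex-critical~\cite{MM} and infinitely
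many are $5$-vertex-critical~\cite{HMRSV}. This gives no control over
subgraphs that are not induced.

In Section~\ref{sec:counterexample}, we answer
Problem~\ref{prob:main} in the negative for all $k\geq5$. In
Section~\ref{sec:smaller}, we show that a large $k$-critical graph
need not have a large $j$-critical subgraph for any $j$ with
$5\leq j<k$, and that the parameters $\lambda_j$ in this range can be
made bounded or unbounded independently of each other.

The approach resembles the disproof of a conjecture on vertex
replication by Kaiser, Stehl\'{\i}k and \v{S}krekovski~\cite{KSS}.
They encode a chain of cliques by a word, describe its colourings as
`strolls' through compatible local patterns, and show that the
occurrence of a short subsequence in the word removes a global
obstruction once a colour is added. In our setting, colours are
taken away. Our chains are encoded by words containing every pair of
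distinct letters as a factor. With fewer colours, one of these factors
always marks a place where any two partial strolls can be joined.

\section{A counterexample}
\label{sec:counterexample}

Fix $k\geq5$ and put $q=k-1$. A \emph{$q$-link}, or just a
\emph{link}, is a graph formed as follows. Take a $q$-critical graph
$Z$, the \emph{core}, and disjoint nonempty sets $S,T\sub V(Z)$ with
$\size S+\size T\leq q-1$. Add three vertices: the \emph{left end},
joined to all of $S$; the \emph{right end}, joined to all of $T$; and
the \emph{root}, joined to all of $V(Z)-(S\cup T)$. The \emph{width}
of the link is $\size S+\size T$. The link is \emph{thin} if its core
is $K_q$ and its width is $2$. Links are an instance of the classical
device for simulating a hyperedge by a graph
(cf.~\cite{Des,Toft-hyper}).

Let $a_1\dots a_m$ be a word over $[q]$ in which consecutive letters
differ, and put $a_0=a_1$ and $a_{m+1}=a_m$. A \emph{chain} over this
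word is a graph consisting of:
\begin{itemize}
\item a clique on a set $R=\Set{r_1,\dots,r_q}$,
\item vertices $v_0,\dots,v_m$, called \emph{junctions}, where $v_i$
  is joined to $r_c$ for each $c\in[q]-\Set{a_i,a_{i+1}}$,
\item for each $i\in[m]$, a link $L_i$ with left end $v_{i-1}$, right
  end $v_i$ and root $r_{a_i}$, whose core $Z_i$ consists of new
  vertices.
\end{itemize}

Let $\ell=q(q-1)$. Traverse an Euler circuit of the complete loopless
digraph on $[q]$ repeatedly, and record the first $m$ vertices
visited. We call the result the \emph{Euler word} of length $m$. It
has the following property:
\begin{equation}\label{eq:euler}
  \parbox{0.82\textwidth}{as $i$ runs through any $\ell$ consecutive
    elements of $[m-1]$, the pair $(a_i,a_{i+1})$ runs through all
    ordered pairs of distinct letters.}
\end{equation}
Let $G_m$ be the chain over this word in which every link is thin. It
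has $q+(m+1)+mq=k(m+1)$ vertices.

\begin{theorem}\label{t:main}
  For every $k\geq5$ and $m\geq1$, the graph $G_m$ is $k$-critical,
  and each of its $(k-1)$-critical subgraphs has fewer than $(k-1)^4$
  vertices.
\end{theorem}

All vertices of $G_m$ outside $R$ have degree $k-1$, and they induce a
connected graph whose blocks are complete. The graphs $G_m$ are
therefore of the kind studied by Gallai~\cite{Gal}; what matters here
is the order in which the roots are used.

The proof has two parts. We first show that all chains are critical
(Lemma~\ref{l:critical}), and then bound the order of their critical
subgraphs (Proposition~\ref{p:bound}). Both parts use a simple fact
about permuting colours.

\begin{observation}\label{obs:perm}
  Let $A$ and $B$ be subsets of a finite set $X$ of colours, with
  $\size A+\size B<\size X$. For any colours $\alpha,\beta$, possibly
  equal and possibly outside $X$, there is a permutation $\pi$ of $X$
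  such that $\alpha\notin\pi(A)$ and $\beta\notin\pi(B)$.
\end{observation}
\begin{proof}
  Choose $\xi\in X-(A\cup B)$. If $X\cap\Set{\alpha,\beta}$ is empty,
  any permutation will do, and if it has one element, we send $\xi$ to
  that element. Otherwise $\size X\geq2$, and the smaller of $A$ and
  $B$, say $A$, has at most $\size X-2$ elements. Choose $\eta\in X-A$
  distinct from $\xi$, and send $\eta$ to $\alpha$ and $\xi$ to
  $\beta$.
\end{proof}

\begin{lemma}\label{l:link}
  Give the left end, the right end and the root of a $q$-link $L$
  colours $\alpha,\beta,\rho\in[q]$, respectively.
  \begin{enumerate}[\quad$(i)$]
  \item If $\alpha=\beta=\rho$, then this assignment does not extend
    to a $q$-colouring of $L$, but it extends to a $q$-colouring of
    $L-e$ for every edge $e$ of $L$.
  \item Otherwise, it extends to a $q$-colouring of $L$.
  \end{enumerate}
\end{lemma}
\begin{proof}
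  Let $X=[q]-\Set\rho$.

  (i) An extension would colour the $q$-chromatic core $Z$ from $X$,
  which is impossible. If $e$ is an edge of $Z$, colour $Z-e$ from
  $X$. Otherwise, $e$ joins a vertex $z$ of $Z$ to its only neighbour
  outside $Z$. Give $z$ the colour $\rho$ and colour $Z-z$ from $X$.

  (ii) We may assume that $\alpha\neq\rho$. Give some $s\in S$ the
  colour $\rho$ and colour $Z-s$ from $X$. Let $A$ and $B$ be the sets
  of colours on $S-\Set s$ and on $T$. Then
  $\size A+\size B\leq q-2<\size X$, and permuting the colours on
  $Z-s$ as in Observation~\ref{obs:perm} gives the extension.
\end{proof}

\begin{lemma}\label{l:critical}
  Every chain is $(q+1)$-critical.
\end{lemma}
\begin{proof}
  Suppose that a chain $G$ has a $q$-colouring. We may assume that
  each $r_c$ has colour $c$, so $v_i$ has colour $a_i$ or $a_{i+1}$.
  In particular, $v_0$ has colour $a_1$. By Lemma~\ref{l:link}(i), if
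  $v_{i-1}$ has colour $a_i$, then $v_i$ does not. Inductively,
  $v_{m-1}$ has colour $a_m$, and no colour is left for $v_m$.

  Since $G$ has no isolated vertices, it remains to find a
  $q$-colouring of $G-e$ for each edge $e$. We colour $R$ and the
  junctions as follows, giving $r_c$ the colour $c$ unless stated
  otherwise.
  \begin{itemize}
  \item If $e$ lies in $L_h$, give $v_i$ the colour $a_{i+1}$ for
    $i<h$ and the colour $a_i$ for $i\geq h$.
  \item If $e=v_hr_c$, give $v_h$ the colour $c$, and give $v_i$ the
    colour $a_{i+1}$ for $i<h$ and the colour $a_i$ for $i>h$.
  \item If $e=r_ar_b$, give $r_a$ the colour $b$ and give every
    junction the colour $a$.
  \end{itemize}
  Apart from $L_h$ in the first case, every link has an end whose
  colour differs from that of its root. Lemma~\ref{l:link} thus
  extends the colouring to $G-e$.
\end{proof}

We now turn to colourings of subgraphs with fewer colours. Let $G$ be
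a chain and let $3\leq p<q$. Consider a spanning subgraph $H$ of $G$
and a $p$-colouring $\varphi$ of $H[R]$. A pair $(\alpha,\beta)$ of
colours in $[p]$ is \emph{compatible at $i$} if $H\cap L_i$ has a
$p$-colouring in which $v_{i-1}$, $v_i$ and $r_{a_i}$ have colours
$\alpha$, $\beta$ and $\varphi(r_{a_i})$, respectively. For
$0\leq x\leq y\leq m$, a \emph{stroll on $[x,y]$} (the term is
borrowed from~\cite{KSS}) is a sequence $\gamma_x\dots\gamma_y$ of
colours in $[p]$ such that:
\begin{itemize}
\item for $x\leq i\leq y$, no vertex of $R$ adjacent to $v_i$ in $H$
  has colour $\gamma_i$ under $\varphi$,
\item for $x<i\leq y$, the pair $(\gamma_{i-1},\gamma_i)$ is
  compatible at $i$.
\end{itemize}
Let $V[x,y]$ consist of $v_x,\dots,v_y$ and the vertices of
$Z_{x+1},\dots,Z_y$. There are no edges between distinct cores, so
$\varphi$ extends to a $p$-colouring of $H[R\cup V[x,y]]$ if and only
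if there is a stroll on $[x,y]$.

A link $L$ is \emph{$p$-tame} if the following holds for every
$p$-colouring of every spanning subgraph $L'$ of $L$: when the colour
of one end is changed to any colour in $[p]$ other than that of the
root, a $p$-colouring of $L'$ can be restored by recolouring only the
core.

\begin{lemma}\label{l:tame}
  A link is $p$-tame in each of the following cases:
  \begin{enumerate}[\quad$(a)$]
  \item its width is at most $p-2$,
  \item it is thin, $q=4$ and $p=3$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $c$ be a $p$-colouring of a spanning subgraph $L'$, let $\rho$
  be the colour of the root, and put $X=[p]-\Set\rho$. By symmetry,
  suppose that the left end keeps its colour $\alpha$ and the right
  end receives a colour $\beta\in X$. Note that permuting the colours
  of $X$ on the core creates no conflict inside the core, or with any
  vertex of colour $\rho$.

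  (a) Let $A=c(S)\cap X$ and $B=c(T)\cap X$. Then
  $\size A+\size B\leq p-2<\size X$. Apply the permutation given by
  Observation~\ref{obs:perm} to the core. Now $\beta$ does not appear
  on $T$, and either $\alpha=\rho$ or $\alpha$ does not appear on $S$.
  The colouring is therefore proper.

  (b) We may take $\rho=3$. If $\alpha=3$, argue as in (a) with
  $A=\emptyset$ and $B=c(T)\cap X$. Suppose then that
  $\alpha,\beta\in X=\Set{1,2}$. Let the core have vertices
  $s,t,z,z'$, where $S=\Set s$ and $T=\Set t$. As $L'$ is
  $3$-colourable, it omits an edge of the core. Up to interchanging
  $s$ with $t$ and $z$ with $z'$, this edge appears in the following
  table, and we recolour the core accordingly.
  \begin{center}
    \begin{tabular}{c|cccc}
      omitted edge & $s$ & $t$ & $z$ & $z'$\\\hline
      $st$ & 3 & 3 & 1 & 2\\
      $zz'$ & 3 & 1 & 2 & 2\\
      $sz$ & 1 & 3 & 1 & 2
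    \end{tabular}
  \end{center}
  In each row, $z$ and $z'$ avoid the colour of the root, and at most
  one of $s,t$ has its colour in $X$. Exchanging the colours $1$ and
  $2$ on the core if necessary, we make that vertex differ from the
  adjacent end.
\end{proof}

Given a map $\varphi\colon R\to[p]$, call an index $i\in[m-1]$ a
\emph{break} if $L_i$ and $L_{i+1}$ are both $p$-tame and
$\varphi(r_{a_i})=\varphi(r_{a_{i+1}})$. An interval $[x,y]$ is
\emph{unbroken} if there is no break $i$ with $x<i<y$. These notions
do not depend on the subgraph $H$.

\begin{lemma}\label{l:break}
  Let $H$ be a spanning subgraph of a chain, and let $\varphi$ be a
  $p$-colouring of $H[R]$ that does not extend to a $p$-colouring of
  $H$. Then some unbroken interval has no stroll.
\end{lemma}
\begin{proof}
  There is no stroll on $[0,m]$. Let $[x,y]$ be a minimal interval
  with no stroll, and suppose that $i$ is a break with $x<i<y$. By
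  minimality, there are strolls $\gamma_x\dots\gamma_i$ on $[x,i]$ and
  $\delta_i\dots\delta_y$ on $[i,y]$. If $\gamma_i=\delta_i$, they
  combine to a stroll on $[x,y]$. Otherwise, one of $\gamma_i$ and
  $\delta_i$ differs from the common colour $\rho$ of the roots of
  $L_i$ and $L_{i+1}$. If $\delta_i\neq\rho$, then
  $(\gamma_{i-1},\delta_i)$ is compatible at $i$ because $L_i$ is
  $p$-tame, and so
  \begin{equation*}
    \gamma_x\dots\gamma_{i-1}\,\delta_i\,\delta_{i+1}\dots\delta_y
  \end{equation*}
  is a stroll. If $\gamma_i\neq\rho$, then
  $\gamma_x\dots\gamma_i\,\delta_{i+1}\dots\delta_y$ is a stroll
  because $L_{i+1}$ is $p$-tame. Each case contradicts the choice of
  $[x,y]$.
\end{proof}

For a subgraph $F$ of a chain, let $F_R$ be the graph on $R$ formed by
the edges of $F$ with both ends in $R$.

\begin{proposition}\label{p:bound}
  Let $G$ be a chain whose cores have at most $h$ vertices each, and
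  let $3\leq p<q$. Suppose that for every map $\varphi\colon R\to[p]$,
  every unbroken interval $[x,y]$ satisfies $y-x\leq d$. If $F$ is a
  $(p+1)$-critical subgraph of $G$, then
  \begin{equation*}
    \size{V(F)}\leq q+N\bigl(d(h+1)+1\bigr),
  \end{equation*}
  where $N\leq p^q$ is the number of $p$-colourings of $F_R$ up to
  permutations of the colours.
\end{proposition}
\begin{proof}
  Let $H$ be the spanning subgraph of $G$ with edge set $E(F)$. Choose
  representatives $\varphi_1,\dots,\varphi_N$ of the $p$-colourings of
  $H[R]=F_R$. None of them extends to $H$. By Lemma~\ref{l:break},
  each $\varphi_i$ already fails to extend to $H[R\cup V[x_i,y_i]]$
  for some interval with $y_i-x_i\leq d$. The set $V[x_i,y_i]$ has at
  most $d(h+1)+1$ elements. If $U$ is the union of $R$ and these $N$
  sets, then $H[U]$ has no $p$-colouring. Since $F$ is critical,
  $V(F)\sub U$.
\end{proof}

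\begin{proof}[Proof of Theorem~\ref{t:main}]
  The graph $G_m$ is $k$-critical by Lemma~\ref{l:critical}. Let
  $p=q-1$. All links of $G_m$ are $p$-tame, by Lemma~\ref{l:tame}(a)
  if $q\geq5$ and by Lemma~\ref{l:tame}(b) if $q=4$. Any map
  $R\to[p]$ gives two vertices of $R$ the same colour, so
  by~\eqref{eq:euler} there is a break among any $\ell$ consecutive
  elements of $[m-1]$. Thus Proposition~\ref{p:bound} applies with
  $d=\ell$ and $h=q$. This already bounds the order of a $q$-critical
  subgraph $F$ independently of $m$. To obtain the stated bound, we
  estimate $N$.

  If $F$ is contained in the subgraph induced by one core and its
  root, then $\size{V(F)}\leq q+1$ and we are done. Otherwise, the
  part of $F$ in each such subgraph is $p$-colourable. The ends of a
  thin link have degree $1$ in it, so each $F\cap L_i$ is
  $p$-colourable as well. By permuting colours and using tameness
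  twice, we may prescribe the colour of the root and give both ends
  any other colour. Hence, if a $p$-colouring of $F_R$ left some
  colour unused, we could give that colour to all junctions and extend
  to a $p$-colouring of $F$, which is impossible.

  It follows that $F_R$ is not $(q-2)$-colourable. Its complement
  therefore contains neither a triangle nor two disjoint edges, so the
  edges of the complement form a star and there are at most $q-1$ of
  them. Each $p$-colouring of $F_R$ has exactly one monochromatic
  pair. This pair is an edge of the complement and determines the
  colouring up to a permutation. Thus $N\leq q-1$, and
  \begin{equation*}
    \size{V(F)}\leq q+(q-1)(q^3-q+1)<q^4.\qedhere
  \end{equation*}
\end{proof}

\section{Subgraphs of smaller chromatic number}
\label{sec:smaller}

Theorem~\ref{t:main} suggests two weaker versions of
Problem~\ref{prob:main}. One could ask only for a large $j$-critical
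subgraph, where $j$ is much smaller than $k$. One could also ask for a
form of persistence: if $\lambda_j$ is unbounded on a family of
$k$-critical graphs, must $\lambda_{j+1}$ or $\lambda_{j-1}$ be
unbounded too? In the range $5\leq j<k$, chains rule out all
statements of this kind.

\begin{theorem}\label{t:pattern}
  Let $k\geq6$, $g\geq3$ and $J\sub\Set{5,\dots,k-1}$. There are
  constants $C,\varepsilon>0$ and infinitely many $k$-critical graphs
  $G$ of girth at least $g$ such that, for $5\leq j\leq k-1$:
  \begin{enumerate}[\quad$(i)$]
  \item if $j\notin J$, then $\lambda_j(G)\leq C$,
  \item if $j\in J$, then $\lambda_j(G)\geq\varepsilon\size{V(G)}$.
  \end{enumerate}
\end{theorem}

We obtain (i) and (ii) in Lemmas~\ref{l:small} and~\ref{l:large}, and
then raise the girth in Lemma~\ref{l:girth}.

Recall the construction of Haj\'os~\cite{Haj}. Given disjoint graphs
with edges $xy$ and $uw$, respectively, their \emph{Haj\'os sum} is
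formed by deleting these two edges, identifying $x$ with $u$, and
adding the edge $yw$. It is well known that for $j\geq4$, a Haj\'os
sum of two $j$-critical graphs is $j$-critical (see~\cite{BM,JT}).

As before, let $q=k-1$. The Haj\'os sum of two copies of $K_q$
consists of disjoint cliques $Q_1,Q_2$ of order $q-2$, a vertex $w$
joined to all of $Q_1\cup Q_2$, and two adjacent vertices $w_1,w_2$,
with $w_i$ joined to all of $Q_i$. For $4\leq p<q$, a link is
\emph{$p$-thick} if it has this graph as its core, $S\cup T\sub Q_1$,
and its width is $p-1$.

Let $P=\Set{j-1: j\in J}\cup\Set q$. For $t>2\ell$, we define a chain
$G_{J,t}$ over the Euler word of length $t\size P$. Divide its links
into $\size P$ \emph{zones} of $t$ consecutive links, one zone for
each $p\in P$. In the zone of $p$, let $L_i$ be thin if $a_i\leq p$
and $p$-thick if $a_i>p$. By Lemma~\ref{l:critical}, $G_{J,t}$ is
$k$-critical. Note that $G_{\emptyset,t}$ is the graph $G_t$ of
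Theorem~\ref{t:main}.

\begin{lemma}\label{l:small}
  If $4\leq p<q$ and $p\notin P$, then $\lambda_{p+1}(G_{J,t})$ is
  bounded by a function of $q$.
\end{lemma}
\begin{proof}
  Let $\varphi\colon R\to[p]$, and consider the zone of some
  $p'\in P$. If $p>p'$, then every link in the zone has width at most
  $p'-1\leq p-2$ and is $p$-tame; choose distinct $a,b\in[q]$ with
  $\varphi(r_a)=\varphi(r_b)$. If $p<p'$, we can choose such $a$ and
  $b$ in $[p']$. The links of the zone with root $r_a$ or $r_b$ are
  then thin, and they are $p$-tame since $p\geq4$.

  In both cases, \eqref{eq:euler} shows that there is a break at one
  of the $\ell$ junctions between any $\ell+1$ consecutive links of
  the zone. If $[x,y]$ is unbroken, then $L_{x+1},\dots,L_y$ therefore
  include at most $\ell$ links from each zone. Now apply
  Proposition~\ref{p:bound} with $d=q\ell$ and $h=2q-1$.
\end{proof}

\begin{lemma}\label{l:large}
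  If $p\in P-\Set q$, then $\lambda_{p+1}(G_{J,t})\geq t-2\ell$.
\end{lemma}
\begin{proof}
  Choose $L_x$ among the first $\ell$ links of the zone of $p$, and
  $L_y$ among the last $\ell$, so that $a_x=a_y=q$. At least $t-2\ell$
  links lie strictly between them. For $x<i<y$, put $b_i=a_i$ if
  $a_i\leq p$. Choose the remaining $b_i$ one at a time from
  $\Set{2,\dots,p}$ so that consecutive terms differ; this is possible
  as $p-1\geq3$. Finally, put $b_x=b_{x+1}$ and $b_y=b_{y-1}$.

  We build a subgraph $H$ of $G_{J,t}$. On $R$, keep the clique on
  $r_1,\dots,r_p$ and the edges from each $r_a$ with $a>p$ to
  $r_2,\dots,r_p$. Up to a permutation, this graph has a unique
  $p$-colouring $\varphi$, in which $r_a$ has colour $a$ for $a\leq p$
  and colour $1$ for $a>p$.

  For $x\leq i<y$, keep $v_i$ and its edges to the vertices $r_c$ with
  $c\in[p]-\Set{b_i,b_{i+1}}$. These edges exist, because each of
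  $a_i,a_{i+1}$ either exceeds $p$ or belongs to $\Set{b_i,b_{i+1}}$.

  For $x<i<y$, we keep a part of $L_i$ with the following property:
  \begin{equation}\label{eq:part}
    \parbox{0.82\textwidth}{with the root coloured by $\varphi$, any
      two distinct colours on the ends extend to a $p$-colouring of
      the part, but the colour $b_i$ on both ends does not.}
  \end{equation}
  If $L_i$ is thin, keep a thin $p$-link contained in it, with the
  same ends and root. The root has colour $b_i$, so \eqref{eq:part}
  follows from Lemma~\ref{l:link} with $p$ in place of $q$.

  If $L_i$ is $p$-thick, choose a set $Q\sub Q_2$ of size $p-1$. Keep
  the cliques on $Q\cup\Set w$ and on $S\cup T\cup\Set w$, the edges
  from $Q$ to the root, and the edges from $S\cup T$ to the ends. The
  root has colour $1$. This forces $w$ to have colour $1$ and
  $S\cup T$ to receive the colours $2,\dots,p$, in any order that suits
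  the ends. As $b_i\geq2$, the ends cannot both have colour $b_i$. If
  the left and right ends have distinct colours $\alpha$ and $\beta$,
  place $\alpha$ on $T$ (unless $\alpha=1$) and $\beta$ on $S$ (unless
  $\beta=1$). This proves~\eqref{eq:part} and completes the definition
  of $H$.

  In a $p$-colouring of $H$ extending $\varphi$, each $v_i$ has colour
  $b_i$ or $b_{i+1}$. In particular, $v_x$ has colour $b_{x+1}$.
  By~\eqref{eq:part} and induction, $v_{y-2}$ has colour $b_{y-1}$,
  and no colour is left for $v_{y-1}$. So $H$ has a $(p+1)$-critical
  subgraph $F$. On the other hand, if $x<h<y$, then $H-V(Z_h)$ is
  $p$-colourable: give $v_i$ the colour $b_{i+1}$ for $i<h$ and the
  colour $b_i$ for $i\geq h$, and use~\eqref{eq:part}. Thus $F$ meets
  each of the cores $Z_{x+1},\dots,Z_{y-1}$.
\end{proof}

Erd\H{o}s~\cite{Erd} proved that there are graphs whose girth and
chromatic number are both arbitrarily large. We may therefore fix a
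$k$-critical graph $D$ of girth at least $g$, and an edge $uu'$ of
$D$. For a graph $G$, define $G^*$ by treating each edge $e=xy$ of $G$
(with its ends in either order) as follows: delete $e$, add a new copy
$D_e$ of $D-uu'$, identify its vertex $u$ with $x$, and join its
vertex $u'$ to $y$. We call $D_e$ together with the edge $u'y$ the
\emph{substitute} for $e$.

\begin{lemma}\label{l:girth}
  Let $4\leq j<k$ and let $G$ be $k$-critical. Then $G^*$ is
  $k$-critical, its girth is at least $g$, and
  \begin{equation*}
    \lambda_j(G)\leq\lambda_j(G^*)\leq\size{V(D)}\cdot\lambda_j(G)^2.
  \end{equation*}
\end{lemma}
\begin{proof}
  The graph $G^*$ arises from $G$ by repeated Haj\'os sums with $D$,
  so it is $k$-critical. A cycle of $G^*$ either lies in some $D_e$ or
  uses some edge $u'y$. In the latter case it also contains a path
  from $u'$ to $u$ in the corresponding $D_e$, which has at least
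  $g-1$ edges. Hence the girth is at least $g$.

  Let $p=j-1$. In a $(k-1)$-colouring of $D-uu'$, the vertices $u$ and
  $u'$ have the same colour. The subgraph of $D$ induced by their
  colour class and $p-1$ other classes is not $p$-colourable, since
  otherwise $D$ would be $(k-1)$-colourable. It becomes $p$-colourable
  when $uu'$ is deleted, so it has a $j$-critical subgraph $D'$
  containing $uu'$. Taking Haj\'os sums with $D'$ at all edges turns a
  $j$-critical subgraph of $G$ into a larger $j$-critical subgraph of
  $G^*$. This proves the first inequality.

  For the second, let $F$ be a $j$-critical subgraph of $G^*$. We may
  assume that $F$ is not contained in any $D_e$. Then the spanning
  subgraph $F_e$ of $D_e$ formed by the edges of $F$ is
  $p$-colourable. Call $e=xy$ \emph{active} if $u'y\in E(F)$ and every
  $p$-colouring of $F_e$ gives $u$ and $u'$ the same colour. If $e$ is
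  active, an assignment of colours to $x$ and $y$ extends to the part
  of $F$ in the substitute for $e$ exactly when the two colours
  differ. If $e$ is not active, every assignment extends. This is
  clear when $u'y\notin E(F)$. Otherwise, take a $p$-colouring of
  $F_e$ in which $u$ and $u'$ differ; as $p\geq3$, we can permute its
  colours so that $u$ has the colour assigned to $x$ and $u'$ avoids
  the colour of $y$.

  Consequently, the active edges form a subgraph of $G$ with no
  $p$-colouring. Let $F_0$ be a $j$-critical subgraph of it. The part
  of $F$ in the substitutes for the edges of $F_0$ has no
  $p$-colouring, so it is all of $F$. Therefore
  \begin{equation*}
    \size{V(F)}\leq\size{V(F_0)}+\size{E(F_0)}\bigl(\size{V(D)}-1\bigr)
    \leq\size{V(D)}\cdot\lambda_j(G)^2.\qedhere
  \end{equation*}
\end{proof}

For fixed $k$ and $g$, the graph $G_{J,t}$ has $O(t)$ vertices and
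edges, so $G_{J,t}^*$ has $O(t)$ vertices. Lemmas~\ref{l:small},
\ref{l:large} and~\ref{l:girth} show that the graphs $G_{J,t}^*$ with
$t\geq4\ell$ have all the required properties, which proves
Theorem~\ref{t:pattern}. Lemma~\ref{l:girth} also applies to the
graphs of Theorem~\ref{t:main} when $k=5$ and $j=4$. Thus
Problem~\ref{prob:main} has counterexamples of arbitrarily large girth
for every $k\geq5$.

Of the pairs $(j,k)$ with $3\leq j<k$, we leave undecided only those
with $j=4$ and $k\geq6$. Our argument does not reach them, because a
thin link is not $3$-tame when $q\geq5$: three core vertices outside
$S\cup T$ suffice to force $S\cup T$ to use both colours missing from
the root, just as in the proof of Lemma~\ref{l:large}.

\begin{problem}
  Let $k\geq6$. Does $\lambda_4(G)$ tend to infinity with the order of
  a $k$-critical graph $G$?
\end{problem}

\begin{thebibliography}{99}

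\bibitem{AZ} H.~L. Abbott and B.~Zhou, Some remarks on
  $(k-1)$-critical subgraphs of $k$-critical graphs,
  \emph{Combinatorica} 15 (1995), 469--474.

\bibitem{BM} J.~A. Bondy and U.~S.~R. Murty, \emph{Graph Theory},
  Springer, 2008.

\bibitem{Des} B.~Descartes, Solution to advanced problem no.~4526,
  \emph{Amer. Math. Monthly} 61 (1954), 352.

\bibitem{Erd} P.~Erd\H{o}s, Graph theory and probability,
  \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{Gal} T.~Gallai, Kritische Graphen I, \emph{Publ. Math. Inst.
    Hungar. Acad. Sci.} 8 (1963), 165--192.

\bibitem{Haj} G.~Haj\'os, \"Uber eine Konstruktion nicht
  $n$-f\"arbbarer Graphen, \emph{Wiss. Z. Martin-Luther-Univ.
    Halle-Wittenberg Math.-Natur. Reihe} 10 (1961), 116--117.

\bibitem{HMRSV} C.~T. Ho\`ang, B.~Moore, D.~Recoskie, J.~Sawada and
  M.~Vatshelle, Constructions of $k$-critical $P_5$-free graphs,
  \emph{Discrete Appl. Math.} 182 (2015), 91--98.

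\bibitem{JT} T.~R. Jensen and B.~Toft, \emph{Graph Coloring Problems},
  Wiley, 1995.

\bibitem{KSS} T.~Kaiser, M.~Stehl\'{\i}k and R.~\v{S}krekovski,
  Replication in critical graphs and the persistence of monomial
  ideals, \emph{J. Combin. Theory Ser. A} 123 (2014), 239--251.

\bibitem{KK} J.~B. Kelly and L.~M. Kelly, Paths and circuits in
  critical graphs, \emph{Amer. J. Math.} 76 (1954), 786--792.

\bibitem{MY} J.~Ma and T.~Yang, Counting critical subgraphs in
  $k$-critical graphs, \emph{Combinatorica} 41 (2021), 669--694.

\bibitem{MM} F.~Maffray and G.~Morel, On $3$-colorable $P_5$-free
  graphs, \emph{SIAM J. Discrete Math.} 26 (2012), 1682--1708.

\bibitem{ST} A.~Shapira and R.~Thomas, Color-critical graphs have
  logarithmic circumference, \emph{Adv. Math.} 227 (2011), 2309--2326.

\bibitem{Sti} M.~Stiebitz, Subgraphs of colour-critical graphs,
  \emph{Combinatorica} 7 (1987), 303--312.

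\bibitem{Toft-hyper} B.~Toft, Color-critical graphs and hypergraphs,
  \emph{J. Combin. Theory Ser. B} 16 (1974), 145--161.

\bibitem{Toft-sub} B.~Toft, On critical subgraphs of colour-critical
  graphs, \emph{Discrete Math.} 7 (1974), 377--392.

\bibitem{Voss} H.-J. Voss, \emph{Cycles and Bridges in Graphs},
  Kluwer, 1991.

\end{thebibliography}

\end{document}
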